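\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}[lem]{Definition}
\newtheorem{assu}[lem]{Assumption}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}

\newcommand{\oms}{\omega_{stat}}
\newcommand{\As}{A_{stat}}
\newcommand{\AM}{A_M}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SP}{\mathit{SP}^{\,r}}
\newcommand{\MS}{\mathit{MS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\leb}{Leb}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Int}{int}

\title{A Simpler Proof of Okunev's Theorem\\ on Attractors of Skew Products with Circle Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A. Okunev proved that the Milnor and statistical attractors of a generic partially hyperbolic skew product with circle fiber over a transitive Anosov diffeomorphism are equal, are Lyapunov stable, and have zero measure unless they fill the phase space. The fiber maps are assumed to preserve orientation. We give a proof that uses neither Gibbs $u$-states nor the invariant foliations of the skew product. It shows that the assumption of partial hyperbolicity can be dropped.
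\end{abstract}

\section{Introduction}
Yu.S. Ilyashenko asked whether, on an open set of diffeomorphisms, the attractor can be
\begin{itemize}
\item Lyapunov unstable;
\item thick, that is, of positive but not full Lebesgue measure.
\end{itemize}
Unstable Milnor attractors are locally topologically generic (I. Shilin~\cite{Shi}), and thick attractors occur among boundary preserving maps (Ilyashenko~\cite{Ily}).

A. Okunev~\cite{Oku} showed that neither phenomenon occurs for generic partially hyperbolic skew products with circle fiber and orientation preserving fiber maps. Stability for step skew products is treated in~\cite{OSh}. For general partially hyperbolic maps with one-dimensional center, related results in the $C^1$ topology are due to S. Crovisier and R. Potrie~\cite{CP}.

The proof in~\cite{Oku} rests on a theorem about Gibbs $u$-states \cite[Theorem 11.16]{BDV}, by which the statistical $\omega$-limit set of almost every point is a union of strong unstable leaves. We show that a much weaker property is enough: \emph{this set projects onto the whole base}. This property comes from the Anosov map alone. Along with Gibbs $u$-states, we dispense with the strong foliations, with the perturbation that steers orbits away from the repellers \cite[\S6]{Oku}, and with the separate treatment of a base without fixed points \cite[\S10]{Oku}. Apart from basic properties of chain recurrence, we quote only three textbook facts about Anosov maps and circle maps.

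The proof has three ingredients.
\begin{itemize}
\item An observation in the spirit of the inclination lemma, about orbits that stay for a long time near a Morse--Smale fiber (Lemma~\ref{piece}).
\item Connecting orbits by rotating all the fibers and applying the intermediate value theorem (Lemma~\ref{connect}). This idea is Okunev's \cite[\S7]{Oku}, and the Baire argument around it goes back to C. Morales and M. Pacifico~\cite{MP}. We apply it to pseudo-orbits. Connecting lemmas for pseudo-orbits are due to C. Bonatti and Crovisier~\cite{BC} in $C^1$, and to Y. Shi and X. Wang~\cite{SW} in $C^r$ for one-dimensional center; the latter also push along the center.
\item The fact that a monotone path of bounded length crosses the boundary layer of a trapping region only a bounded number of times (Lemma~\ref{leave}). Monotone families were used earlier by V. Kleptsyn and D. Volk~\cite{KV} to prove that the non-wandering set of a generic interval skew product has zero measure.
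\end{itemize}

\section{Definitions and results}
Let $F$ be a diffeomorphism of a closed Riemannian manifold $X$.

\begin{defin}
A point $z$ belongs to the \emph{statistical $\omega$-limit set} $\oms(x)$ if for each neighborhood $U$ of $z$ the set $\{n \ge 0: F^n(x) \in U\}$ has positive upper density.
\end{defin}
The set $\oms(x)$ is closed, invariant, and contained in $\omega(x)$.

\begin{defin}[\cite{Mil}, \cite{AAISh}]
The \emph{Milnor attractor} $\AM$ is the least closed set that contains $\omega(x)$ for Lebesgue almost every $x$. The \emph{statistical attractor} $\As$ is the least closed set that contains $\oms(x)$ for Lebesgue almost every $x$.
\end{defin}

\begin{defin}
A set is \emph{Lyapunov stable} if each of its neighborhoods contains all forward images of some smaller neighborhood.
\end{defin}

Fix $r \in \{2, 3, \dots, \infty\}$ and a transitive Anosov $C^r$ diffeomorphism $A$ of a closed manifold $B$. Put $S^1=\RR/\mathbb Z$ and $X = B \times S^1$, with the product metric. Let $\SP$ be the space of all $C^r$ diffeomorphisms
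\[
F: X \to X, \qquad (b, y) \mapsto (A(b), f_b(y)),
\]
whose fiber maps $f_b$ preserve orientation. It carries the metric $\dist_{C^r}(F, G) + \dist_{C^r}(F^{-1}, G^{-1})$, which induces the usual $C^r$ topology.

\begin{thmA}
For every $F$ in some residual set $R \subset \SP$
\begin{itemize}
\item $\As=\AM$;
\item $\As$ is Lyapunov stable;
\item either $\As$ has zero Lebesgue measure or $\As=X$.
\end{itemize}
\end{thmA}

\begin{corB}
If $F \in R$, then either Lebesgue almost every forward orbit is dense in $X$, or the chain recurrent set of $F$ (hence also the non-wandering set) has zero measure.
\end{corB}

The theorem of~\cite{Oku} concerns the set $P^r \subset \SP$ of maps with a partially hyperbolic splitting $E^u \oplus E^c \oplus E^s$ in which $E^c$ is tangent to the fibers. This set is open: partial hyperbolicity persists, and an invariant line field close to the center bundle is equal to it. So $R \cap P^r$ is residual in $P^r$, and Theorem~A contains that theorem.

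\section{Sketch of the proof}
Call a closed invariant subset of $X$ \emph{full} if it meets every fiber. For almost every $x$ the set $\oms(x)$ is full, and so is the chain recurrence class that contains it.

Fix a periodic fiber on which the return map is Morse--Smale. We show that every full set contains an open piece of the unstable manifold of a sink of this map, or of the stable manifold of a source. For generic $F$, it then contains everything that can be reached from this piece by forward (respectively, backward) pseudo-orbits. Hence a full class has no smaller full subset, and it is Lyapunov stable for $F$ or for $F^{-1}$. There are finitely many full classes.

If a full class is not $X$, a small rotation of the fibers destroys the chain recurrence of almost each of its points. The measure of the chain recurrent set cannot jump down at a generic $F$, so the class has zero measure. A class that is stable for $F^{-1}$ attracts no outside points. Thus for almost every $x$ the set $\oms(x)=\omega(x)$ is one of finitely many Lyapunov stable classes.

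\section{Notation}
\begin{description}
\item[$\leb$] is the Lebesgue measure on $X$, and $\pi: X \to B$ is the projection.
\item[$x+t$] means $(b, y+t)$ for $x=(b,y)$ and $t \in \RR$.
\item[$F_t$] is the skew product $x \mapsto F(x)+t$. It depends continuously on $t$ in $\SP$.
\item[$p$] is a periodic point of $A$, chosen once and for all, and $S^1_p=\{p\} \times S^1$.
\item[$D^u, D^s \subset B$] are small open discs around $p$ in its unstable and stable manifolds.
\item[$\MS \subset \SP$] consists of the maps whose first return map to $S^1_p$ is Morse--Smale. \emph{Sinks} and \emph{sources} are the attracting and repelling periodic points of this circle map.
\item[$x \dashv z$] means that for every $\delta>0$ there is a \emph{$\delta$-chain} from $x$ to $z$, that is, a sequence $x=x_0, \dots, x_n=z$ with $n \ge 1$ and $\dist(F(x_{k-1}), x_k)<\delta$.
\item[$\CR(F)$] is the chain recurrent set $\{x: x \dashv x\}$. A \emph{class} is an equivalence class of the relation ``$x \dashv z$ and $z \dashv x$'' on $\CR(F)$.
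\end{description}
Inversion is an isometry between the spaces of skew products over $A$ and over $A^{-1}$. For $A^{-1}$ we use the same point $p$, with $D^u$ and $D^s$ interchanged.

\section{Preliminaries}
We use the following classical facts.
\begin{itemize}
\item \emph{Shadowing} \cite[Ch.~3]{Bow}. For each $\eta>0$ there is $\delta>0$ such that every finite or infinite $\delta$-chain of $A$ stays $\eta$-close to an orbit of $A$.
\item \emph{The Sinai--Ruelle--Bowen theorem} \cite[Ch.~4]{Bow}. For a transitive Anosov $C^2$ diffeomorphism, Lebesgue almost every forward orbit is equidistributed with respect to a probability measure that is positive on non-empty open sets.
\item \emph{Morse--Smale maps are open and dense} in $\Diff^r_+(S^1)$ \cite[Ch.~I]{MvS}.
\end{itemize}
By the last fact $\MS$ is open and dense in $\SP$, because every small perturbation of the return map can be realized. Indeed, fix a smooth function $\beta$ on $B$ equal to $1$ at $p$ and to $0$ on the rest of its orbit. Composing $F$ with $(b,y) \mapsto (b, y+\beta(b)\psi(y))$ composes the return map with $y \mapsto y+\psi(y)$.

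We also recall the elementary properties of chains (see~\cite{Con}). Classes are closed and invariant. Each set $\omega(x)$ or $\alpha(x)$ lies in a single class, and $z \dashv x \dashv w$ for $z \in \alpha(x)$, $w \in \omega(x)$. Passing to $F^{-1}$ reverses $\dashv$ and keeps the classes. We call a class $C$ \emph{attracting} if $z \in C$ and $z \dashv w$ imply $w \in C$, and \emph{repelling} if it is attracting for $F^{-1}$.

\begin{lem} \label{stable}
Let $C$ be an attracting class, and let $T_\delta$ be the set of endpoints of $\delta$-chains starting in $C$. The sets $T_\delta$ form a base of open neighborhoods of $C$, and $C$ is Lyapunov stable.
\end{lem}
\begin{proof}
Clearly $T_\delta$ is open, $C \subset T_\delta$, and $\overline{T_\delta} \subset T_{2\delta}$. Since $C$ is a class, the chains may all be started at one point of $C$. Since $C$ is attracting, we get $\bigcap_\delta \overline{T_\delta}=C$. The first claim follows by compactness, and the second from $F(T_\delta) \subset T_\delta$.
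\end{proof}

\begin{lem} \label{full}
For almost every $x \in X$ the sets $\oms(x)$ and $\alpha(x)$ are full.
\end{lem}
\begin{proof}
Suppose $\oms(x)$ misses the fiber over $b$. Cover this fiber by finitely many open sets that the orbit of $x$ visits with zero frequency. Their union contains $V \times S^1$ for a neighborhood $V$ of $b$, so the orbit of $\pi(x)$ visits $V$ with zero frequency. By the Sinai--Ruelle--Bowen theorem, such $x$ form a null set. The same argument applies to $F^{-1}$.
\end{proof}

A continuous path in a fiber is called nondecreasing or nonincreasing if its lift to $\RR$ is.

\begin{lem} \label{mono}
Let $I \subset \RR$ be a compact interval and $s_0, \dots, s_n \in I$.
\begin{enumerate}
\item If $x(t)$, $t \in I$, is a nondecreasing path in a fiber, then the path $F_t^n(x(t))$, $t \in I$, is nondecreasing and passes through $F_{s_n} \circ \dots \circ F_{s_1}(x(s_0))$.
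\item If $x \in X$, then the path $F_t^{-n}(x)$, $t \in I$, is nonincreasing and passes through $F_{s_n}^{-1} \circ \dots \circ F_{s_1}^{-1}(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift the $n$ fiber maps involved to $\RR$. In item 1, the lifted coordinate of $F_{s_n} \circ \dots \circ F_{s_1}(x(s_0))$ is continuous and nondecreasing in each $s_k$. So it lies between its values for $s_k \equiv \min I$ and $s_k \equiv \max I$, and the intermediate value theorem applies. Item 2 is the same with the order reversed.
\end{proof}

\section{Passing near the fiber $S^1_p$} \label{s:pass}
Let $F \in \MS$. Take an iterate $G=F^m$ that fixes all sinks and sources. Denote by $\Gamma^u=\Gamma^u(F)$ the set of points over $D^u$ whose backward $G$-orbit converges to a sink. Denote by $\Gamma^s=\Gamma^u(F^{-1})$ the set of points over $D^s$ whose forward $G$-orbit converges to a source. These sets do not depend on $m$.

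First we describe $\Gamma^u$. Choose a closed arc $J_a$ around each sink $a$, a compact neighborhood $N$ of $p$, and $\lambda<1$ so that
\begin{equation} \label{contr}
\text{the fiber maps of $G$ over $N$ send $J_a$ into $\Int J_a$ with derivative less than $\lambda$.}
\end{equation}
This condition persists when $F$ is perturbed. For $b \in D^u$ and large $n$ the arcs $G^n(\{A^{-mn}(b)\} \times J_a)$ are nested and have length $O(\lambda^n)$, uniformly in $b$ and in the perturbation. They shrink to a point $\gamma_a(b)$, which is therefore continuous in $(b,F)$. It is the only point over $b$ whose backward $G$-orbit eventually stays in $B \times J_a$ or, equivalently, converges to $a$. Hence $\Gamma^u$ is the disjoint union of finitely many continuous graphs $\gamma_a(D^u)$.

For small $|t|$ let $\gamma_a^t$ be the map $\gamma_a$ built for $F_t$. The path $t \mapsto \gamma^t_a(b)$ is the uniform limit of the paths $t \mapsto F_t^{mn}(A^{-mn}(b), y)$, where $y \in J_a$ is fixed. By Lemma~\ref{mono} it is nondecreasing.

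\begin{lem} \label{piece}
If $F \in \MS$, every full set $K$ contains a non-empty relatively open subset of $\Gamma^u$ or of $\Gamma^s$.
\end{lem}
\begin{proof}
If $\pi(K \cap \Gamma^u)=D^u$, then the finitely many closed sets $\gamma_a^{-1}(K)$ cover $D^u$. One of them has interior, and we are done. The same holds for $\Gamma^s$. So suppose there are points
\[
b^u \in D^u \setminus \pi(K \cap \Gamma^u), \qquad b^s \in D^s \setminus \pi(K \cap \Gamma^s).
\]
The only jump in the chain $b^s, A(b^s), \dots, A^{mn-1}(b^s), A^{-mn}(b^u), \dots, b^u$ tends to zero as $n \to \infty$. So this chain is shadowed by the orbit of a point $b_n$, with an error that tends to zero. Since $K$ is full, there is $x_n \in K$ over $b_n$. Along a subsequence, $x_n \to x^s$ and $G^{2n}(x_n) \to x^u$, where $x^s, x^u \in K$ lie over $b^s, b^u$.

The $\omega$-limit set of $x^s$ under $G$ is a closed invariant subset of $S^1_p$, and it contains a sink $a$. Otherwise it would consist of sources; being a finite set of fixed points, it would be a single source, whereas $x^s \notin \Gamma^s$. Fix a large $l$ with $G^l(x^s) \in B \times \Int J_a$. For all large $n$ in our subsequence,
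\[
G^l(x_n) \in B \times J_a \qquad \text{and} \qquad A^{mk}(b_n) \in N \ \text{ for } l \le k \le 2n-l.
\]
By~\eqref{contr}, $G^k(x_n) \in B \times J_a$ for all these $k$. In the limit, $G^{-k}(x^u) \in B \times J_a$ for all $k \ge l$. Thus $x^u \in K \cap \Gamma^u$, contrary to the choice of $b^u$.
\end{proof}

\section{Full classes are attracting or repelling}
Fix a countable base of the topology of $X$. For $U, V$ in this base put
\[
O(U,V)=\{F \in \MS: \ F^n(\Gamma^u(F) \cap U) \cap V \ne \varnothing \text{ for some } n \ge 0\}.
\]
This set is open, since the points $\gamma_a(b)$ depend continuously on $F$. The boundary of an open set is nowhere dense, so the following assumption holds on a residual subset of $\SP$.

\begin{assu} \label{as1}
The map $F$ belongs to $\MS$ and lies on the boundary of none of the sets $O(U,V)$. The same is true for $F^{-1}$ among skew products over $A^{-1}$.
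\end{assu}

\begin{lem} \label{connect}
Let $F$ satisfy Assumption~\ref{as1}, and let a closed invariant set $K$ contain a neighborhood in $\Gamma^u$ of a point $z \in \Gamma^u$. Then $z \dashv w$ implies $w \in K$.
\end{lem}
\begin{proof}
Take a basic set $U \ni z$ with $\Gamma^u \cap U \subset K$, and any basic set $V \ni w$. It suffices to find arbitrarily small $t$ with $F_t \in O(U,V)$. Indeed, the assumption then gives $F \in O(U,V)$, so $K$ meets $V$.

Write $z=\gamma_a(b_0)$. Let $\eps>0$ be so small that $F_t \in \MS$ and $\gamma^t_a(b) \in U$ whenever $|t| \le \eps$ and $b \in D^u$ is close to $b_0$. Take a $\delta$-chain $(b_k,y_k)$, $0 \le k \le n$, from $z$ to $w$. Extend $(b_k)$ to $k<0$ by the backward orbit of $b_0$, and shadow this chain by the orbit of a point $b$. For small $\delta$ the point $b$ lies in a small local unstable manifold of $b_0$, hence in $D^u$. Put
\[
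x_0=\gamma_a(b), \qquad x_k=(A^k(b), y_k) \quad (1 \le k \le n).
\]
As $\delta \to 0$, the distance from $x_k$ to $(b_k,y_k)$ tends to zero uniformly in $k$. Moreover, $F(x_{k-1})$ and $x_k$ lie in one fiber. So for small $\delta$ we have $x_n \in V$ and $x_k=F_{s_k}(x_{k-1})$ with $|s_k| \le \eps$. Lemma~\ref{mono}, applied to the path $\gamma_a^t(b)$ with $s_0=0$, gives $t \in [-\eps,\eps]$ such that $F_t^n(\gamma^t_a(b))=x_n$. Thus $F_t \in O(U,V)$.
\end{proof}

\begin{lem} \label{classes}
Under Assumption~\ref{as1} there are finitely many full classes. Each of them is attracting or repelling and has no full subset other than itself.
\end{lem}
\begin{proof}
Classes are disjoint, and a full class contains a sink or a source because it meets $S^1_p$. This proves finiteness.

Let $K$ be a full subset of a class $C$. By Lemma~\ref{piece}, after replacing $F$ by $F^{-1}$ if necessary, $K$ contains a neighborhood in $\Gamma^u$ of some point $z$. By Lemma~\ref{connect},
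\[
C \subset \{w: z \dashv w\} \subset K \subset C.
\]
So these sets are equal. Since $\dashv$ is transitive, $C$ is attracting.
\end{proof}

\section{Full classes are not thick}
Let $F^{(k)} \to F$ in $\SP$. A point that is chain recurrent for infinitely many $F^{(k)}$ is chain recurrent for $F$. Together with Fatou's lemma, this gives
\begin{equation} \label{usc}
\limsup_k \CR(F^{(k)}) \subset \CR(F), \qquad \limsup_k \leb \CR(F^{(k)}) \le \leb\Big(\limsup_k \CR(F^{(k)})\Big).
\end{equation}
Hence the sets $O_q=\{F: \leb \CR(F)<q\}$ are open, and the next assumption also holds on a residual set. It holds for $F$ if and only if it holds for $F^{-1}$.

\begin{assu} \label{as2}
The map $F$ lies on the boundary of none of the sets $O_q$, $q \in \mathbb Q$.
\end{assu}

\begin{lem} \label{leave}
Let $F$ satisfy Assumption~\ref{as1}, and let $C \ne X$ be an attracting full class. If $x \in C$ and $\alpha(x)$ is full, then $x \notin \CR(F_t)$ for all sufficiently small $t>0$.
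\end{lem}
\begin{proof}
The backward orbit of $\pi(x)$ accumulates everywhere in $B$. As $C \ne X$, the fiber of $x$ is not contained in $C$. By Lemmas~\ref{stable} and~\ref{classes}, there is $\delta>0$ such that the closure of $T=T_{2\delta}$ neither contains this fiber nor meets another full class. By the definition of $T_{2\delta}$,
\begin{equation} \label{trap}
\text{for $0 \le t \le \delta$ the open $\delta$-neighborhood of $F_t(T)$ lies in $T$.}
\end{equation}
Put
\[
E=\{t \in [0,\delta]: \ F_t^{-n}(x) \in T \text{ for all } n \ge 0\}.
\]
If $t \in [0,\delta]$ and $x \in \CR(F_t)$, then each point $F_t^{-n}(x)$ can be reached from $x$ by a $\delta$-chain of $F_t$, so $t \in E$ by~\eqref{trap}. It remains to show that $E$ misses some interval $(0,\eps)$. This follows from the two steps below.

\emph{Step 1: $E$ contains no interval $[0,\eps]$ with $\eps>0$.} Suppose it does. Let $z=F^{-n}(x)-s$, where $n \ge 0$ and $s \in [0,\eps]$. By Lemma~\ref{mono}, for every $k \ge 1$
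\[
F^{-k}(z)=F^{-(k-1)} \circ F_s^{-1} \circ F^{-n}(x) \in \{F_t^{-(n+k)}(x): 0 \le t \le \eps\} \subset T.
\]
So $\alpha(z) \subset \overline T$. The set $\alpha(z)$ is full, since it has the same projection as $\alpha(x)$. By the choice of $T$ its class is $C$, and $z \in C$ because $C$ is attracting. By Lemma~\ref{classes} we have $\alpha(x)=C$, so the points $F^{-n}(x)$ are dense in $C$. Therefore $C-s \subset C$ for all $s \in [0,\eps]$. Then $C$ is a union of fibers and $C=X$, a contradiction.

\emph{Step 2: $E$ is a finite union of intervals and points.} Otherwise there are $t_0<\dots<t_l$ in $[0,\delta]$, with $l>1/\delta$, that lie alternately in $E$ and outside $E$. By~\eqref{trap}, if $t_j \notin E$, then $F_{t_j}^{-n}(x) \notin T$ for all large $n$. If $t_j \in E$, then $F_{t_j}^{-n}(x)$ lies in $F_{t_j}(T)$, at distance at least $\delta$ from $X \setminus T$. So for some $n$ the nonincreasing path $F_t^{-n}(x)$, $0 \le t \le \delta$, has length greater than $1$.

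Put $x'=F^{-n}(x)$, and let $y \in \RR$ be a lift of its fiber coordinate. Let $h_t: \RR \to \RR$ be a lift, continuous in $t$, of the fiber map of $F_t^n$ over $\pi(x')$. We have just shown that $h_\delta^{-1}(h_0(y))<y-1$. Equivalently,
\[
h_\delta(y)>h_0(y)+1.
\]
Thus the path $F_t^n(x')$, $0 \le t \le \delta$, covers the whole fiber of $x$. But $x' \in C \subset T$, so this path lies in $T$ by~\eqref{trap}. This contradicts the choice of $T$.
\end{proof}

\begin{lem} \label{thin}
Under Assumptions~\ref{as1} and~\ref{as2}, every full class $C \ne X$ has zero measure.
\end{lem}
\begin{proof}
By Lemma~\ref{classes}, passing to $F^{-1}$ if necessary, we may suppose that $C$ is attracting. By Lemmas~\ref{full} and~\ref{leave}, almost every point of $C$ belongs to only finitely many of the sets $\CR(F_{1/k})$. So~\eqref{usc} yields
\[
\limsup_k \leb \CR(F_{1/k}) \le \leb \CR(F)-\leb C.
\]
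If $\leb C>0$, take a rational $q$ strictly between the right-hand side and $\leb \CR(F)$. Then $F$ lies on the boundary of $O_q$, which is excluded.
\end{proof}

\section{Proof of Theorem A}
Let $R$ be the residual set of maps satisfying Assumptions~\ref{as1} and~\ref{as2}, and let $F \in R$. Denote by $C(x)$ the class containing $\omega(x)$. For almost every $x$ the set $\oms(x) \subset C(x)$ is full by Lemma~\ref{full}, so Lemma~\ref{classes} gives
\begin{equation} \label{limit}
\oms(x)=\omega(x)=C(x).
\end{equation}

If $X$ is a class, then~\eqref{limit} shows that $\As=\AM=X$, and this set is Lyapunov stable.

Suppose $X$ is not a class. By Lemmas~\ref{classes} and~\ref{thin}, the union of the full classes has zero measure. Hence $x \notin C(x)$ for almost every $x$. Since $x \dashv w$ for $w \in \omega(x)$, the class $C(x)$ is then not repelling, so it is attracting. By~\eqref{limit}, both $\As$ and $\AM$ equal the union of those full classes $C$ for which $\leb\{x: C(x)=C\}>0$. This is a finite union of attracting classes of zero measure. It has zero measure, and it is Lyapunov stable by Lemma~\ref{stable}. \qed

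\section{Proof of Corollary B}
If $X$ is a class, then $\omega(x)=X$ for almost every $x$ by~\eqref{limit}. Otherwise we have seen that $x \notin C(x)$ for almost every $x$, while every chain recurrent point $x$ belongs to $C(x)$. \qed

\end{document}
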